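\documentclass[notitlepage,leqno,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Rico}{Ric^{\circ}}

\title{\bf The range of solvability of the weighted Yamabe problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Case's weighted Yamabe problem depends on a real parameter $m\geq0$ and interpolates between the Yamabe problem and the minimization of Perelman's entropy. In every dimension $n\geq3$ we prove that it has a minimizer on all closed smooth metric measure spaces if and only if $m=0$ or $m\geq1$. For $m\geq 1$ this follows from a sharp monotonicity of the weighted Yamabe constant in $m$. For $0<m<1$ we show that no metric close to the round one admits a minimizer, and that all these metrics have the Euclidean weighted Yamabe constant. So in this range the Euclidean value does not characterize the sphere. We also compute the curvature invariant that governs concentration, by solving homogeneous deficits homogeneously.
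\end{abstract}

\centerline{\bf AMS subject classification: 53C21, 53C18, 35J61, 46E35.}

\tableofcontents

\section{Introduction and statement of the results}

Sharp inequalities of Sobolev type on $\R^n$ often have a conformally invariant counterpart on closed manifolds. The basic question is then whether extremals exist, and the answer depends on a comparison with the Euclidean constant. For the Sobolev inequality this is the Yamabe problem, see \cite{aub}, \cite{sch}, \cite{lp}. This paper deals with the problem attached by Case \cite{case} to the Gagliardo--Nirenberg inequalities of Del Pino--Dolbeault \cite{dd}.

We begin with the definitions. A closed smooth metric measure space $(M,g,v^m dV_g)$ consists of a closed connected Riemannian manifold of dimension $n\geq3$, a smooth function $v>0$ and a real number $m\geq0$. Its weighted scalar curvature is
$$R^m_v=R_g-2m\frac{\Delta v}{v}-m(m-1)\frac{|\nabla v|^2}{v^2}.$$
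With $k=m+n-2$, the weighted Yamabe quotient of a smooth function $w>0$ is
$$
Q(w)=\frac{\Big(\int_M\big(|\nabla w|^2+\frac{k}{4(k+1)}R_v^m w^2\big)v^m\Big)\Big(\int_M w^{2+\frac2k}v^{m-1}\Big)^{\frac{2m}{n}}}{\Big(\int_M w^{2+\frac4k}v^m\Big)^{\frac{n+2m-2}{n}}}.
$$
Its infimum $\Lambda_m=\Lambda_m(M,g,v)$ is the weighted Yamabe constant, and the weighted Yamabe problem asks for a minimizer. The problem is invariant under $(g,v)\mapsto(e^{2f}g,e^fv)$. For $m=0$ it is the Yamabe problem, and for $m\to\infty$ it turns into the minimization of Perelman's entropy. We write $\Lambda_m^*$ for the constant of $\R^n$ with $v=1$, and put
$$\sigma_m=\Lambda_m/\Lambda_m^*.$$

Case \cite{case} proved that $\sigma_m\leq1$, and that a minimizer exists if $\sigma_m<1$. By comparing $m$ with $m+1$ he solved the problem for all integers $m$, and showed that for those $\sigma_m=1$ can only occur on the round sphere. He also found that the round sphere has no minimizer for $m=\frac12$. His expectation was that minimizers always exist for $m\geq1$, but not for $0<m<1$. Later Mu\~noz Posso \cite{mun} treated manifolds of dimension $n\geq6$ which are not locally conformally flat, for $m$ close to an integer. See also de Souza \cite{des}. To our knowledge the problem has remained open for general non-integer $m$. We prove:

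\begin{thm}\label{main}
Let $n\geq3$.
\begin{enumerate}
\item[(i)] If $m\geq1$, every closed smooth metric measure space has a minimizer. If $m>1$, then moreover $\Lambda_m<\Lambda_m^*$.
\item[(ii)] If $0<m<1$, the round metric $g_0$ on $S^n$ has a $C^\infty$-neighborhood such that, for every $g$ in it, $\Lambda_m(S^n,g,1)=\Lambda_m^*$ and there is no minimizer.
\end{enumerate}
In particular the weighted Yamabe problem is solvable on all closed smooth metric measure spaces of dimension $n$ if and only if $m\in\{0\}\cup[1,\infty)$.
\end{thm}

Part (i) comes from the following comparison, in which $(M,g,v)$ is fixed and $m$ varies.

\begin{thm}\label{mono}
Let $0\leq m<m'$ with $m'\geq1$ and $\sigma_{m'}>0$. Then $\sigma_m\geq\sigma_{m'}$, and the inequality is strict if $m'>1$.
\end{thm}

The restriction $m'\geq1$ cannot be dropped. Indeed, a metric as in Theorem \ref{main} (ii) which is not conformally round has $\sigma_0<1=\sigma_{m'}$ for the given $m'\in(0,1)$.

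For $n+2m\geq6$ the threshold $m=1$ is also visible locally. Let $W$, $\Rico$ and $R$ be the Weyl, trace-free Ricci and scalar curvatures of $v^{-2}g$, and set
\begin{equation}\label{W}
\W_m=|W|^2+\frac{12m\,|\Rico|^2}{(n-2)(2n+3m-4)}+\frac{6m(m-1)R^2}{n(n-1)(n+m-1)(n+3m-4)}.
\end{equation}
This interpolates between $|W|^2$ at $m=0$ and $|Rm|^2$ at $m=\infty$. On the round sphere it is negative for $0<m<1$.

\begin{thm}\label{local}
Let $m>0$ and $n+2m\geq6$. If $\W_m>0$ at some point, then $\Lambda_m<\Lambda_m^*$ and a minimizer exists.
\end{thm}

For $0<m<1$ these results do not decide the problem on every individual space, and we make no such claim.

Two methods enter the proofs. The first is the removal of deficits of Lee--Parker \cite{lp}, in the form that Mayer--Ndiaye \cite{mn} gave it for the fractional conformal Laplacian. There an error which is homogeneous in the variables $(x,y)$ of a half-space is removed by a homogeneous correction, and solvability reduces to a non-resonance condition on spherical harmonics. We apply this to a nonlinear equation, with the concentration scale $\e$ in the role of $y$. The correction contributes to the energy at the same order as the curvature does. It is what produces the coefficients in \eqref{W}, and it makes the expansion accurate enough to give a lower bound for minimizers as well as an upper bound for the infimum. This yields Theorem \ref{local}, and Theorem \ref{main} (ii) for $n+2m\geq6$. Expansions to the same order for the logarithmic Sobolev functional were obtained by Cheng \cite{cheng}.

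The second method is to write $w=h^{-k/2}$ and to average over the functions $h+\alpha$ with respect to $\alpha^{\delta-1}d\alpha$. With $\alpha=y^2$ this is the ansatz by which Bakry--Gentil--Ledoux \cite{bgl} derive the inequalities of \cite{dd} from the Sobolev inequality in a higher dimension. It was also used in \cite{cf} and \cite{case}. We use it between two real parameters $m$ and $m+\delta$ on the same manifold, together with a sharp one-dimensional inequality. This yields Theorem \ref{mono} and Theorem \ref{main} (i), and its remainder term handles Theorem \ref{main} (ii) for $n+2m<6$.

The paper is organized in the following way. Section \ref{s2} collects notation and the results we quote. Section \ref{s3} contains the comparison in $m$ and its consequences for the round sphere. In Section \ref{s4} we construct approximate solutions and expand their energy. Section \ref{s5} treats metrics close to the round one.

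\section{Notations and preliminaries}\label{s2}

By conformal invariance we take $v=1$ from now on. We put
$$k=m+n-2,\qquad K=m+n,\qquad N=n+2m,\qquad c_m=\frac{k}{4(k+1)},$$
and
$$E(w)=\int|\nabla w|^2+c_mRw^2,\qquad B(w)=\int w^{2+\frac2k},\qquad C(w)=\int w^{2+\frac4k},$$
so that $Q=EB^{2m/n}C^{-(N-2)/n}$. Square brackets indicate the variable $h=w^{-2/k}$, namely
\begin{equation}\label{EBC}
\begin{gathered}
E_m[h]=c_m\int\big(Rh^2+(K-1)(K-2)|\nabla h|^2\big)h^{-K},\\
B_m[h]=\int h^{1-K},\qquad C_m[h]=\int h^{-K},
\end{gathered}
\end{equation}
and $Q_m[h]=Q(w)$. The symbols $\lesssim$ and $\approx$ stand for inequalities up to positive constants independent of the small parameters involved.

We use the following known results.
\begin{enumerate}
\item[(A)] \cite{dd} On $\R^n$ we have $Q(w)\geq\Lambda_m^*$ whenever $0\not\equiv w\geq0$, $\nabla w\in L^2$ and $w\in L^{2+2/k}$. Equality holds exactly for the multiples, translates and dilates of $U=(1+|x|^2)^{-k/2}$.
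\item[(B)] \cite{case} On a closed manifold $\sigma_m\leq1$, and a smooth positive minimizer exists if $\sigma_m<1$.
\item[(C)] \cite{aub}, \cite{sch}, \cite{lp} For $m=0$ a smooth positive minimizer always exists.
\item[(D)] \cite{gs} For $1<p<\frac{n+2}{n-2}$ the equation $-\Delta u=u^p$ has no positive solution on $\R^n$.
\end{enumerate}

For $m>0$ and $\e>0$ let
$$J_\e(w)=E(w)+\frac{mk^2}{k+1}B(w)-k^2\e^2C(w).$$
Its first variation is $2P_\e(w)$, where
$$P_\e(w)=-\Delta w+c_mRw+mk\,w^{1+\frac2k}-kK\e^2w^{1+\frac4k}.$$
A direct computation gives $P_\e(h^{-k/2})=c_mh^{-k/2-2}\mathcal E(h)$ with
\begin{equation}\label{calE}
\mathcal E(h)=Rh^2+(K-1)\big(2h\Delta h-K|\nabla h|^2+4mh-4K\e^2\big).
\end{equation}
On $\R^n$ the function $h_0=\e^2+|x|^2$ solves $\mathcal E(h_0)=0$. We denote by $E_*,B_*,C_*,J_*$ the values of $E,B,C,J_1$ at $U$.

\begin{lem}\label{norm}
Let $m>0$.
\begin{enumerate}
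\item[(i)] If $\Lambda_m>0$, every minimizer has a multiple $w$ which solves $P_\e(w)=0$ for some $\e>0$ and satisfies
\begin{gather}
\frac{mk^2}{k+1}B=\frac{2m}{n}E,\qquad k^2\e^2C=\frac{N-2}{n}E,\label{rel}\\
\frac{\e^{N-2}E}{E_*}=\frac{\e^{N-2}B}{B_*}=\frac{\e^NC}{C_*}=\frac{\e^{N-2}J_\e}{J_*}=\sigma_m^{n/2}.\label{size}
\end{gather}
\item[(ii)] If $C(w)=\e^{-N}C_*$ and $Q(w)\geq\Lambda^*_m$, then $J_\e(w)\geq\e^{2-N}J_*$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Choose the multiple so that the first relation in \eqref{rel} holds, and define $\e$ by the second. Then the Euler--Lagrange equation of $Q$ reads $P_\e(w)=0$. Moreover $J_\e=\frac2nE$, and $Q$ is a fixed multiple of $(\e^{N-2}E)^{2/n}$. The same holds for $U$ with $\e=1$, and \eqref{size} follows.

(ii) The numbers $e=\e^{N-2}E/E_*$ and $b=\e^{N-2}B/B_*$ satisfy $eb^{2m/n}\geq1$, hence $e+\frac{2m}nb\geq1+\frac{2m}n$. By \eqref{rel} for $U$,
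$$\e^{N-2}J_\e=E_*\Big(e+\frac{2m}nb-\frac{N-2}n\Big)\geq\frac2nE_*=J_*.\qedhere$$
\end{proof}

\section{Comparison of weighted Yamabe constants}\label{s3}

In this section we compare the constants for two parameters
\begin{equation}\label{range}
m\geq0\quad\text{and}\quad m'=m+\delta\geq1,\quad\text{where }0<\delta\leq1.
\end{equation}
We put $K'=K+\delta$, $p=\frac{n+2m'-2}{n}\geq1$ and $s=\frac{np}{2}$. Note that $s-\delta=\frac{N-2}2>0$.

\subsection{A one-dimensional inequality}

Let $z:[0,\infty)\to(0,\infty)$ be smooth with $z'>0$ and $\liminf_{\alpha\to\infty}z/\alpha>0$. With integrals over $(0,\infty)$, define
$$I_1=\int\alpha^{\delta-1}(z')^pz^{-s}d\alpha,\qquad I_2=\int\alpha^{\delta-1}z^{-s}d\alpha,\qquad I_3=\int\alpha^{\delta-1}z'z^{-s-1}d\alpha,$$
and $\mathcal I(z)=I_1I_2^{2m/n}I_3^{-(N-2)/n}$. The quotient $\mathcal I$ does not change if $z(\alpha)$ is replaced by $\lambda z(\ell\alpha)$ with $\lambda,\ell>0$. Using this we normalize $z$ so that $z(0)=1$ and $I_2$ has the same value as for $z_*=1+\alpha$. For normalized $z$ let $\alpha(t)$ be the inverse function of $t=z(\alpha)-1$, and put
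$$d\mu=\frac{dt}{(1+t)^{s+1}},\qquad T=\int t^\delta d\mu,\qquad
\mathfrak d(z)=\int\big(\delta\alpha(t)^{\delta-1}t+(1-\delta)\alpha(t)^\delta-t^\delta\big)d\mu.$$
By the inequality between arithmetic and geometric means, the integrand of $\mathfrak d$ is nonnegative. For $\delta<1$ it vanishes only where $\alpha(t)=t$.

\begin{lem}\label{oned}
We have $\mathcal I(z)\geq\mathcal I(z_*)\big(1+\frac{\mathfrak d(z)}{\delta T}\big)^{2\delta/n}$.
\end{lem}

\begin{proof}
Let $z$ be normalized. Integration by parts gives $I_2=\frac s\delta\int\alpha(t)^\delta d\mu$, so $\int\alpha(t)^\delta d\mu=T$. Let $I_4=\int\alpha^{\delta-1}z'z^{-s}d\alpha$. Then
$$I_4-I_3=\int\alpha(t)^{\delta-1}t\,d\mu=T+\frac{\mathfrak d(z)}{\delta}=:T'.$$
H\"older's inequality gives $I_1\geq I_4^pI_2^{1-p}$, and therefore
$$\mathcal I(z)\geq I_2^{1-p+\frac{2m}n}(I_3+T')^pI_3^{-\frac{N-2}n}.$$
Since $p-\frac{N-2}{n}=\frac{2\delta}n$, the right side is minimal as a function of $I_3>0$ at $I_3=\frac{N-2}{2\delta}T'$. The minimum is a constant times $(T')^{2\delta/n}$. For $z=z_*$ we have equality in H\"older's inequality and $T'=T$. Moreover $I_3$ and $T$ are then Beta integrals with $I_3/T=\frac{s-\delta}\delta=\frac{N-2}{2\delta}$. So all steps are equalities for $z_*$, which identifies the constant.
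\end{proof}

\subsection{Monotonicity in $m$}

For a smooth function $h>0$ on $M$ we set
$$\beta(\alpha)=B_{m'}[h+\alpha]=\int_M(h+\alpha)^{1-K'},\qquad z_h=\beta^{-1/s}.$$

\begin{pro}\label{step}
Assume \eqref{range} and $\sigma_{m'}>0$. Then for every smooth $h>0$
$$\frac{Q_m[h]}{\Lambda_m^*}\geq\sigma_{m'}\Big(1+\frac{\mathfrak d(z_h)}{\delta T}\Big)^{\frac{2\delta}n}.$$
If $\delta<1$, then $\mathfrak d(z_h)>0$.
\end{pro}

\begin{proof}
For $j>0$ we have
$$\int_0^\infty\alpha^{\delta-1}(h+\alpha)^{-j-\delta}d\alpha=b_jh^{-j},\qquad b_j=\frac{\Gamma(\delta)\Gamma(j)}{\Gamma(j+\delta)},$$
and $(K'-1)(K'-2)b_K=(K-1)(K-2)b_{K-2}$. Thus both terms of $E_{m'}$ in \eqref{EBC} produce the same factor, and
$$E_m[h]=\frac{c_m}{c_{m'}b_{K-2}}\int_0^\infty\alpha^{\delta-1}E_{m'}[h+\alpha]\,d\alpha.$$
With $z=z_h$ we have $B_{m'}[h+\alpha]=z^{-s}$ and $C_{m'}[h+\alpha]=-\frac{\beta'}{K'-1}=\frac{s}{K'-1}z'z^{-s-1}$. Hence
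$$B_m[h]=\frac{I_2}{b_{K-1}},\qquad C_m[h]=\frac{sI_3}{(K'-1)b_K}.$$
Since $(s+1)p-\frac{2m's}{n}=s$, the definition of $\Lambda_{m'}$ gives
\begin{equation}\label{pointwise}
E_{m'}[h+\alpha]\geq\Lambda_{m'}\Big(\frac s{K'-1}\Big)^p(z')^pz^{-s}.
\end{equation}
Altogether $Q_m[h]\geq\kappa\Lambda_{m'}\mathcal I(z_h)$ with $\kappa=\kappa(n,m,\delta)>0$.

The same computation applies on $\R^n$ to $h=1+|x|^2$. There \eqref{pointwise} is an equality by (A), and $z_h$ is a multiple of $z_*$. So $\Lambda_m^*=\kappa\Lambda_{m'}^*\mathcal I(z_*)$, and the inequality follows from Lemma \ref{oned}.

Finally, on a closed manifold $\beta(\alpha)\approx\alpha^{1-K'}$ for large $\alpha$, and $K'-1=s+\frac n2$. Thus $z_h$ grows faster than linearly, and $\mathfrak d(z_h)>0$ for $\delta<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mono} and Theorem \ref{main} (i)]
Proposition \ref{step} gives $\sigma_m\geq\sigma_{m'}$ under \eqref{range}, when $\sigma_{m'}>0$. The non-strict inequality of Theorem \ref{mono} follows in finitely many steps, passing through the value $1$ if $m<1$.

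We next show that a minimizer exists for $m=1$. By (B) we may assume $\sigma_1=1$, and then $\sigma_0=1$. Let $h$ minimize $Q_0$, see (C). For this $h$ and $(m,m')=(0,1)$, equality holds in Proposition \ref{step}. Hence it holds in \eqref{pointwise} for every $\alpha\geq0$, and $h$ minimizes $Q_1$.

Now let $m>1$ and suppose $\sigma_m=1$. With $\delta=\min(\frac12,m-1)$ we get $\sigma_{1+\delta}=\sigma_1=1$. But Proposition \ref{step}, applied to a minimizer of $Q_1$, gives $\sigma_1>\sigma_{1+\delta}$. So $\sigma_m<1$, and Theorem \ref{main} (i) follows from (B).

Finally let $m'>1$ in Theorem \ref{mono}, and put $m''=\max(m,1,m'-\frac12)$. Applying Proposition \ref{step} to a minimizer of $Q_{m''}$, we obtain $\sigma_m\geq\sigma_{m''}>\sigma_{m'}$.
\end{proof}

\subsection{The round sphere}

\begin{lem}\label{sphere1}
On $(S^n,g_0)$ we have $\sigma_1=1$.
\end{lem}

\begin{proof}
Let $\hat g=h^{-2}g_0$. Its scalar curvature is $\hat R=Rh^2+2(n-1)h\Delta h-n(n-1)|\nabla h|^2$, so integration by parts gives
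$$E_1[h]=c_1\int\hat R\,h^{-1}dV_{\hat g},\qquad B_1[h]=Vol(\hat g),\qquad C_1[h]=\int h^{-1}dV_{\hat g}.$$
Let $\zeta$ be a coordinate function of $S^n\subset\R^{n+1}$. By stereographic projection, each of the metrics $(1\pm\zeta)^{-2}g_0$ is the Euclidean metric on $\R^n$. With respect to it, $\hat g$ corresponds to $H=h/(1\pm\zeta)$. As $H\approx|x|^2$ and $|\nabla H|\lesssim|x|$ at infinity, the three formulas also hold for $H$ on $\R^n$. Hence by (A)
$$c_1Vol(\hat g)^{\frac2n}\int\hat R\,\frac{1\pm\zeta}{h}\,dV_{\hat g}\geq\Lambda_1^*\int\frac{1\pm\zeta}{h}\,dV_{\hat g}.$$
The sum of these two inequalities is $Q_1[h]\geq\Lambda_1^*$.
\end{proof}

\begin{cor}\label{sphere}
Let $0<m<1$. There is $c=c(n,m)>0$ such that every smooth $w>0$ on $(S^n,g_0)$ satisfies
$$Q(w)\geq\Lambda_m^*\big(1+c\min(1,\theta)^{\frac{N-2}2}\big),\qquad\theta=B(w)^{2+\frac{2m}n}C(w)^{-2+\frac{2(1-m)}n}.$$
In particular $\sigma_m=1$ and there is no minimizer.
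\end{cor}

\begin{proof}
We use Proposition \ref{step} with $m'=1$, $\delta=1-m$ and $s=\frac n2$. The normalization of $z_h$ is $(\beta(0)/\beta(\ell\alpha))^{2/n}$, where $\ell^\delta$ is a constant multiple of $B/\beta(0)$. We have $\beta(\alpha)\leq Vol(S^n)\alpha^{-n}$, and $\beta(0)\leq B^mC^{1-m}$ by H\"older's inequality. As $\frac2n-\frac2\delta<0$, this gives
$$1+t\gtrsim\beta(0)^{\frac2n}\ell^2\alpha(t)^2\approx\beta(0)^{\frac2n-\frac2\delta}B^{\frac2\delta}\alpha(t)^2\geq\theta\,\alpha(t)^2.$$
Hence $\alpha(t)\leq t/2$ for $t\geq t_0=L/\min(1,\theta)$, with $L=L(n,m)$ large. For such $t$ the integrand of $\mathfrak d$ is at least a positive multiple of $t^\delta$. Therefore $\mathfrak d(z_h)\gtrsim t_0^{\delta-s}=t_0^{-(N-2)/2}$. The claim follows from Lemma \ref{sphere1} and (B).
\end{proof}

\section{Approximate solutions}\label{s4}

In this section $m>0$. We work in normal coordinates at a point $a\in M$, with $r=|x|$ and $h_0=\e^2+r^2$. On $M$ we put $\rho=(\e^2+d_g(a,\cdot)^2)^{1/2}$. All estimates are uniform in $a$, and also in $g$ when $g$ ranges over a smoothly convergent sequence of metrics.

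\subsection{Homogeneous deficits}

Since $|\nabla h_0|_g^2=4r^2$ and $\Delta_gh_0=2n-\frac23Ric(x,x)+O(r^3)$, formula \eqref{calE} gives
\begin{equation}\label{S}
\mathcal E(h_0)=S+O(\rho^5),\qquad S=Rh_0^2-\tfrac43(K-1)h_0\,Ric(x,x),
\end{equation}
with the curvatures in $S$ evaluated at $a$. The deficit $S$ lies in the space $\mathcal H_4$ of polynomials in $x$ and $\e^2$ which are homogeneous of degree $4$ in $(x,\e)$. The Euclidean linearization of $\mathcal E$ at $h_0$ is $2(K-1)L$, where
$$L\phi=h_0\Delta\phi-2K(x\cdot\nabla\phi-\phi).$$
Put $D=2n+3m-4$, $D'=n+3m-4$ and $b=n+4m-4$.

\begin{lem}\label{homog}
If $D'\neq0$, then $L$ is an automorphism of $\mathcal H_4$. The solution of $2(K-1)L\phi=-S$ is
\begin{equation}\label{phi}
\phi=-R\,\frac{bh_0^2+4(K-1)\e^2(h_0-2\e^2)}{12n(K-1)D'}-\Rico(x,x)\frac{3\e^2+r^2}{3D}.
\end{equation}
\end{lem}

\begin{proof}
A basis of $\mathcal H_4$ is formed by functions $\e^{4-j}r^{j-l}Y_l$, where $Y_l$ is a homogeneous harmonic polynomial of degree $l$, and $0\leq l\leq j\leq4$ are even. With respect to $j$ the operator $L$ is triangular, with diagonal entries
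$$(j-l)(j+l+n-2)-2K(j-1).$$
These are $2K$, $-2m$, $-2K$, $-2D'$, $-2D$ and $-6K$, so no resonance occurs. Formula \eqref{phi} follows from
\begin{equation}\label{Lid}
\begin{gathered}
L1=2K,\qquad L(h_0-2\e^2)=-2mh_0,\qquad Lh_0^2=-2D'h_0^2+8(K-1)\e^2h_0,\\
L\big(\Rico(x,x)(3\e^2+r^2)\big)=-2Dh_0\,\Rico(x,x),
\end{gathered}
\end{equation}
once we write $S=\frac{R}{3n}\big(4(K-1)\e^2h_0-bh_0^2\big)-\frac43(K-1)h_0\Rico(x,x)$.
\end{proof}

If $N\geq6$, then $D'=N+m-4>0$. In this case we let $\phi$ be given by \eqref{phi} and put $\tau=1$. If $N<6$, we put $\phi=0$ and $\tau=0$. Fix a small $r_0>0$ and a radial cut-off function $\chi$ which equals $1$ on $B_{r_0}(a)$ and is supported in $B_{2r_0}(a)$. For small $\e$ define
$$u_\e=\big(\chi(h_0+\phi)+1-\chi\big)^{-k/2}.$$
By \eqref{S} and Lemma \ref{homog},
\begin{equation}\label{res}
u_\e\approx\rho^{-k},\qquad|\nabla u_\e|\lesssim\rho^{-k-1},\qquad\nabla u_\e(a)=0,\qquad|P_\e(u_\e)|\lesssim\rho^\tau u_\e.
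\end{equation}

\subsection{Expansion of the energy}

Let
$$\omega(\e)=\int_{|x|<1}h_0^{3-K}dx\approx\int_M\rho^{2-2k}.$$
This is of order $\e^{6-N}$ for $N>6$, of order $\log\frac1\e$ for $N=6$, and bounded for $N<6$. For $N\geq6$ we have $\int_M\rho^{3-2k}=o(\omega)$ and $\int_M\rho^{4-2k}=o(\omega)$. For every $N$ we have $\int_M\rho^{-2k-2}\approx\e^{2-N}$.

\begin{pro}\label{energy}
If $N\geq6$, then as $\e\to0$
$$J_\e(u_\e)=\e^{2-N}J_*-\frac{c_m}{24(K-3)}\W_m(a)\,\omega(\e)+o(\omega(\e)).$$
\end{pro}

We first draw the consequence for existence.

\begin{proof}[Proof of Theorem \ref{local}]
Let $\W_m(a)>0$ and $f(t)=J_\e(tu_\e)$. Choose $t_\e$ with $C(t_\e u_\e)=\e^{-N}C_*$, so that $t_\e\to1$. The functions $\e^{N-2}f$ converge smoothly near $t=1$ to $J_1(tU)$. This limit has a critical point at $t=1$, with negative second derivative because the negative term has the highest power of $t$. By \eqref{res} and the Cauchy--Schwarz inequality,
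$$f'(1)^2\lesssim\Big(\int\rho^{1-2k}\Big)^2\leq\int\rho^{-2k-2}\int\rho^{4-2k}=\e^{2-N}o(\omega).$$
Hence $f(t_\e)\leq f(1)+o(\omega)<\e^{2-N}J_*$ for small $\e$. Lemma \ref{norm} (ii) gives $Q(u_\e)<\Lambda_m^*$, and (B) applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{energy}]
We have $J_\e(h^{-k/2})=c_mF(h)$ with
$$F(h)=\int\big(Rh^2+(K-1)(K-2)(|\nabla h|^2-4\e^2)+4m(K-2)h\big)h^{-K}dV_g.$$
The first variation of $F$ is $(2-K)h^{-K-1}\mathcal E(h)$. At $h=h_0$ the bracket equals $Rh_0^2+G$, where
$$G=4(K-2)\big((N-1)r^2-(n-1)\e^2\big).$$
By \cite{gray}, the means of $\sqrt{\det g}$ and $R\sqrt{\det g}$ over $|x|=r$ are respectively
\begin{equation}\label{means}
\begin{gathered}
1-\frac{Rr^2}{6n}+\frac{-3|Rm|^2+8|Ric|^2+5R^2-18\Delta R}{360n(n+2)}r^4+O(r^6),\\
R+\Big(\frac{\Delta R}{2n}-\frac{R^2}{6n}\Big)r^2+O(r^4).
\end{gathered}
\end{equation}

The complement of $B_{r_0}(a)$ contributes $O(1)=o(\omega)$ to $F$. On $B_{r_0}(a)$, Taylor expansion splits the integrand of $F(h_0+\phi)$ into terms which are homogeneous in $(x,\e)$ of degree $-2k-2+i$, with $i=0,2,3,4$, and a remainder $O(\rho^{3-2k})$. The term $i=0$ gives $\e^{2-N}J_*/c_m+O(1)$, and the term $i=3$ is odd in $x$. The term $i=2$ has two parts. One is the Euclidean first variation at $h_0$ in the direction $\phi$, which is a divergence. The spherical mean of the other is $R$ times
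\begin{equation}\label{div}
h_0^{-K}\Big(h_0^2-\frac{Gr^2}{6n}\Big)=\frac1{3n}\,\mathrm{div}\Big(h_0^{1-K}\big(3\e^2+(2K-1)r^2\big)x\Big),
\end{equation}
an identity valid for all $m$. So both parts contribute $O(1)$.

It remains to treat $i=4$. Suppose first that $N>6$. Then this term contributes $\e^{6-N}\Theta+O(1)$, where $\Theta$ is its integral over $\R^n$ for $\e=1$. Let $\Theta_0$ be the part of $\Theta$ not involving $\phi$. Integration by parts and Lemma \ref{homog} give
\begin{equation}\label{Theta}
\Theta=\Theta_0+(2-K)\int\phi\big(S+(K-1)L\phi\big)h_0^{-K-1}=\Theta_0+\frac{2-K}2\int\phi S\,h_0^{-K-1}.
\end{equation}
Put $\mu_j=\int h_0^{j-K}$ and $Z=\frac{\mu_2}{N-6}=\frac{\mu_3}{2(K-3)}$. We use the recursions
$$\mu_{j+1}=\frac{2(K-j-1)}{N-2j-2}\mu_j,\qquad\int r^{2i+2}h_0^{j-K}=\frac{n+2i}{N-2j-2i-2}\int r^{2i}h_0^{j-K}.$$
They yield
\begin{gather*}
\int r^2h_0^{2-K}=nZ,\qquad\int Gr^4h_0^{-K}=10n(n+2)Z,\\
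\int r^4(3+r^2)h_0^{-K}=\frac{n(n+2)(D-3)}{2(K-1)(K-2)}Z.
\end{gather*}
By \eqref{means} and $|Rm|^2=|W|^2+\frac4{n-2}|\Rico|^2+\frac{2}{n(n-1)}R^2$,
\begin{align*}
\Theta_0&=\frac Z{36}\big(-3|Rm|^2+8|Ric|^2-R^2\big)\\
&=\frac Z{36}\Big(-3|W|^2+\Big(8-\frac{12}{n-2}\Big)|\Rico|^2-\frac{(n-2)(n-7)}{n(n-1)}R^2\Big).
\end{align*}
In the last integral of \eqref{Theta}, the radial and the trace-free parts are orthogonal. The spherical mean of $\Rico(x,x)^2$ is $\frac{2r^4}{n(n+2)}|\Rico|^2$, so the trace-free part contributes
$$-\frac Z{36}\Big(8-\frac{24}D\Big)|\Rico|^2.$$
The radial part contributes
\begin{align*}
&\frac{(K-2)R^2}{72n^2(K-1)D'}\Big(-b^2\mu_3+8(K-1)(2K-2+b)\mu_1-32(K-1)^2\mu_0\Big)\\
&\qquad=\frac{ZR^2}{36}\cdot\frac{2(K-1)(N-2)(N-4)(N-6)-b^2(K-2)(K-3)}{n^2(K-1)D'}\\
&\qquad=\frac{ZR^2}{36}\Big(\frac{(n-2)(n-7)}{n(n-1)}-\frac{18m(m-1)}{n(n-1)(K-1)D'}\Big).
\end{align*}
For the last equality, note that the numerator in the second line is only quadratic in $m$, and compare at $m=0$, $m=1$ and $m=1-n$. Adding up, we find
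$$\Theta=-\frac Z{12}\W_m(a)=-\frac{\mu_3}{24(K-3)}\W_m(a).$$
Since $\omega=\e^{6-N}\mu_3+O(1)$, this proves the claim for $N>6$.

For $N\geq6$ the spherical mean of the term $i=4$ is $h_0^{-K-2}$ times a homogeneous polynomial of degree $5$ in $(\e^2,r^2)$, whose coefficients are continuous in $m$. Let $\lambda$ be the coefficient of $r^{10}$ at $N=6$. For $N=6$ the term contributes $\lambda\omega+O(1)$. On the other hand $\Theta/\mu_3\to\lambda$ as $m$ decreases to $3-\frac n2$ with the curvature data fixed. So the same formula holds for $N=6$.
\end{proof}

\section{Metrics close to the round one}\label{s5}

In this section $0<m<1$, and we prove Theorem \ref{main} (ii) by contradiction. If it fails, then by (B) there are metrics $g_j\to g_0$ on $S^n$ which admit minimizers $w_j$. We may assume $R_{g_j}\geq1$. Then $Q_{g_j}\geq(1-o(1))Q_{g_0}$ uniformly, so Corollary \ref{sphere} gives
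$$1-o(1)\leq\sigma_m(g_j)\leq1.$$
We normalize $w_j$ as in Lemma \ref{norm} (i), with parameter $\e_j$, and let $a_j$ be a maximum point of $w_j$. We pass to subsequences freely and often drop the index $j$.

\subsection{Concentration}

\begin{lem}\label{conc}
We have $\e\to0$, $\max w\approx\e^{-k}$ and $\e^kw(\exp_a(\e x))\to U$ in $C^2_{loc}(\R^n)$. Moreover
\begin{equation}\label{tail}
\lim_{A\to\infty}\limsup_{j\to\infty}\ \e^n\int_{S^n\setminus B_{A\e}(a)}w^{\frac{2n}k}=0.
\end{equation}
\end{lem}

\begin{proof}
By H\"older's inequality $B\lesssim C^{1-1/K}$, so \eqref{size} gives $\e\lesssim1$. Write $\max w=\nu^{-k}$. The equation at $a$ yields $m\nu^2\leq K\e^2$. Suppose $\nu/\e\to0$. Then $\nu^kw(\exp_a(\nu^2x/\e))$ converges to a positive solution of $-\Delta u=kKu^{1+4/k}$ on $\R^n$. As $k>n-2$, this contradicts (D). So $\nu\approx\e$. If $\e$ did not tend to $0$, elliptic estimates and the strong maximum principle would produce a positive minimizer for $g_0$, contrary to Corollary \ref{sphere}.

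Thus $\e^kw(\exp_a(\e x))$ converges in $C^2_{loc}$ to a positive solution $u$ of $P_1(u)=0$ on $\R^n$, which is maximal at $0$. By Fatou's lemma $E(u)\leq E_*$, $B(u)\leq B_*$ and $C(u)\leq C_*$. Testing the equation with $u$, and Pohozaev's identity, give
$$E+mkB=kKC,\qquad(n-2)E+\frac{nmk^2}{k+1}B=nk^2C$$
for both $u$ and $U$. These relations are independent because $m>0$. So $(E,B,C)(u)=t(E_*,B_*,C_*)$ for some $0<t\leq1$, and $Q(u)=t^{2/n}\Lambda_m^*$. By (A) we get $t=1$, and then $u=U$.

In view of \eqref{size}, no part of $\e^{N-2}B(w)$ or $\e^NC(w)$ is lost in the limit. Now \eqref{tail} follows from H\"older's inequality in the form
$$\e^n\int_\Omega w^{\frac{2n}k}\leq\Big(\e^{N-2}\int_\Omega w^{2+\frac2k}\Big)^m\Big(\e^N\int_\Omega w^{2+\frac4k}\Big)^{1-m}.\qedhere$$
\end{proof}

\subsection{Distance to the approximate solution}

The linearization of $P_1$ at $U$ is $\mathcal L=-\Delta+mKh_0^{-1}-K(K+2)h_0^{-2}$, where $h_0=1+r^2$. It satisfies
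\begin{equation}\label{conj}
\mathcal L(h_0^{-K/2}f)=-h_0^{-K/2-1}Lf.
\end{equation}

\begin{lem}\label{nondeg}
If $\mathcal L\psi=0$ on $\R^n$ and $\int|\nabla\psi|^2+h_0^{-1}\psi^2<\infty$, then $\psi$ is a linear combination of $\partial_1U,\dots,\partial_nU$.
\end{lem}

\begin{proof}
We decompose $\psi$ into spherical harmonics. In degree one, the regular solutions of the radial equation are the multiples of $U'$. Since $U'<0$ for $r>0$, the quadratic form of $\mathcal L$ is nonnegative in degree one. Hence it is positive in higher degrees, and these do not occur.

Suppose that the radial part $h_0^{-K/2}f$ is nontrivial. We may assume $f(0)=1$. As a function of $t=r^2$, it satisfies
$$(1+t)(4tf''+2nf')-4Ktf'+2Kf=0,$$
so $f'(0)=-K/n$. Differentiating, we see that $q=f'$ solves
$$4t(1+t)q''+\big(2n+4+(2n+8-4K)t\big)q'=2mq.$$
This has the form $(p_1q')'=p_2q$ with $p_1,p_2>0$ for $t>0$ and $p_1(0)=0$. Hence $q$ is negative and decreasing, and $f$ changes sign exactly once, say at $t_1$.

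On the other hand, we may test the equation with the finite energy functions $h_0^{-K/2}$ and $h_0^{-K/2}(h_0-2)$. By \eqref{Lid} and \eqref{conj} this gives $\int fh_0^{-K-1}=\int fh_0^{-K}=0$. Thus $\int f\,(r^2-t_1)h_0^{-K-1}=0$, which is impossible since the integrand has a sign.
\end{proof}

Let $u=u_\e$ be the function of Section \ref{s4} for the metric $g_j$ and the point $a_j$. Put
$$\varphi=w-u,\qquad V=\max(w,u)^{\frac2k},\qquad\|\varphi\|^2=\int|\nabla\varphi|^2+V\varphi^2.$$
By \eqref{res} and Lemma \ref{conc} we have $1\lesssim\rho^{-2}\lesssim V\lesssim\e^{-2}$.

\begin{pro}\label{dist}
We have $\|\varphi\|^2\lesssim\gamma^2:=\int\rho^{2\tau+2-2k}$.
\end{pro}

\begin{proof}
Subtracting the equations for $w$ and $u$ gives
\begin{equation}\label{diff}
-\Delta\varphi+c_mR\varphi+(V_1-V_2)\varphi=-P_\e(u),
\end{equation}
where $V_1$ and $V_2$ are the difference quotients of $mk\,t^{1+2/k}$ and $kK\e^2t^{1+4/k}$ between $u$ and $w$. They satisfy $V_1\geq mkV$ and $0\leq V_2\lesssim\e^2V^2$. We test with $\varphi$ and use \eqref{res} to get
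\begin{equation}\label{test}
\|\varphi\|^2\lesssim\e^2\int V^2\varphi^2+\gamma\|\varphi\|.
\end{equation}

Suppose $\|\varphi\|/\gamma\to\infty$, and let $\psi_j(x)=\e^{\frac{n-2}2}\varphi(\exp_a(\e x))/\|\varphi\|$. Since $\gamma\gtrsim\e^{\frac{n+2}2+\tau-k}$, the rescaled right side of \eqref{diff} tends to $0$ locally uniformly. By Lemma \ref{conc} and elliptic estimates, $\psi_j$ converges in $C^1_{loc}$ to a function $\psi$ as in Lemma \ref{nondeg}. We have $\nabla\psi(0)=0$ because $\nabla w(a)=\nabla u(a)=0$. As $\nabla^2U(0)$ is invertible, $\psi=0$.

Therefore $\e^2\int_{B_{A\e}(a)}V^2\varphi^2=o(\|\varphi\|^2)$ for each fixed $A$. On the complement of this ball, the $L^{n/2}$-norm of $\e^2V^2$ is small for large $A$ and $j$, by \eqref{tail} and $u\approx\rho^{-k}$. The inequalities of H\"older and Sobolev then give $\e^2\int V^2\varphi^2=o(\|\varphi\|^2)$. This contradicts \eqref{test}.
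\end{proof}

\subsection{Non-existence of minimizers}

To end the paper, we reach a contradiction in each of the two ranges of $N$.

\begin{proof}[Proof of Theorem \ref{main} (ii)]
{\it The case $N\geq6$.} Here $\tau=1$ and $\gamma^2=o(\omega)$. Since $w$ is a critical point of $J_\e$ and $\e^2V^2\lesssim V$, Taylor's formula gives
$$|J_\e(u)-J_\e(w)|\lesssim\|\varphi\|^2=o(\omega).$$
The numbers $\W_m(a_j)$ converge to the value of $\W_m$ on the round sphere, which is negative for $0<m<1$. So Proposition \ref{energy} yields $J_\e(w)>\e^{2-N}J_*$ for large $j$. This contradicts \eqref{size}, as $\sigma_m(g_j)\leq1$.

{\it The case $N<6$.} Here $\tau=0$ and $\int\rho^{2-2k}\lesssim1$, so $\|\varphi\|\lesssim1$. We compare with the round metric. After a rotation, $a_j=a$ is fixed. After pulling back by diffeomorphisms which converge smoothly to the identity, $g_j$ and $g_0$ have common normal coordinates on $B_{2r_0}(a)$. Then there are $\eta=\eta_j\to0$ with
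$$|g_j-g_0|\lesssim\eta\rho^2,\qquad|R_{g_j}-R_{g_0}|\lesssim\eta.$$
For $X\in\{E,B,C,J_\e\}$ write $\dot X=X_{g_0}-X_{g_j}$.

From \eqref{res} we get
$$|\dot E(u)|+|\dot B(u)|+\e^2|\dot C(u)|\lesssim\eta\int\rho^{-2k}.$$
For the combination $J_\e$ there is a cancellation. By \eqref{means}, the spherical mean of the integrand of $\dot J_\e(u)$ on $B_{r_0}(a)$ is $c_m(R_{g_0}-R_{g_j})(a)$ times the divergence \eqref{div}, up to $O(\eta\rho^{2-2k})$. Hence $|\dot J_\e(u)|\lesssim\eta$.

If we replace $u$ by $w=u+\varphi$, each of $\dot E$, $\dot B$ and $\e^2\dot C$ changes by at most a constant times
$$\eta\int\Big(\rho^{1-k}|\nabla\varphi|+\rho^{-k}|\varphi|+|\nabla\varphi|^2+V\varphi^2\Big)\lesssim\eta\big(\gamma\|\varphi\|+\|\varphi\|^2\big)\lesssim\eta.$$
Moreover
$$\Big(\int\rho^{-2k}\Big)^2\leq\int\rho^{-2k-2}\int\rho^{2-2k}\lesssim\e^{2-N}.$$
Since $E$, $B$ and $\e^2C$ are of order $\e^{2-N}$ at $w$, the squares of $\dot E/E$, $\dot B/B$ and $\dot C/C$ at $w$ are $O(\eta^2\e^{N-2})$. Using \eqref{rel}, we conclude that
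$$\log\frac{Q_{g_0}(w)}{Q_{g_j}(w)}=\frac{\dot J_\e(w)}{E(w)}+O(\eta^2\e^{N-2})=O(\eta\e^{N-2}).$$
Thus $Q_{g_0}(w)\leq\Lambda_m^*(1+o(\e^{N-2}))$. But by \eqref{size} the number $\theta$ of Corollary \ref{sphere} is of order $\e^2$ for $w$. That corollary gives $Q_{g_0}(w)\geq\Lambda_m^*(1+c\,\e^{N-2})$ with $c>0$ independent of $j$, a contradiction.
\end{proof}

\end{document}
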